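\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ideal}[1]{\langle#1\rangle}
\newcommand{\phitoric}{\varphi_{\mathrm{toric}}}

\begin{document}
\begin{frontmatter}
\title{A short proof of the characterisation of toric staged trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A staged tree model is parametrised by monomials in edge labels which obey local sum-to-one conditions. Duarte and G\"orgen showed that dropping these conditions leaves the ideal of the model unchanged exactly when the tree is balanced. We prove their theorem by one rescaling of the labels, which sends the sum-to-one ideal to zero and fixes every path monomial. The argument needs no implicit description of the model and no commutative algebra beyond the definition of a ring map. As a by-product, we confirm the conjecture of G\"orgen, Leonelli and Marigliano that regular staged trees are balanced.
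\end{abstract}

\begin{keyword}
Algebraic Statistics; Staged Trees; Toric Ideals; Exponential Families
\end{keyword}
\end{frontmatter}

\section{Introduction}

A \emph{staged tree} describes a discrete random process by a rooted tree in which certain vertices share their transition probabilities \citep{SA}. The probability of an outcome is the product of the labels on a root-to-leaf path. This resembles the monomial parametrisation of an undirected graphical model \citep{GMS}. However, the labels at each vertex must add up to one, and this can create relations among the outcome probabilities which the monomials alone do not satisfy.

\citet[Theorem~10]{DG} proved that no such relations arise if and only if the polynomials of the subtrees satisfy certain quadratic identities. Trees with this property are now called \emph{balanced}. Their proof introduces an ideal of model invariants and an ideal of path differences. It shows that the quotient by the first ideal becomes isomorphic to the parameter ring after localisation, uses the second to obtain a chain of containments, and concludes because the two kernels in the chain are prime. The theorem is quoted in later work such as \citet{GMN} and \citet{DS}. A version for binary multinomial trees, due to \citet[Theorem~4.6]{DDPS}, is also proved through an auxiliary ideal of equations.

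We give a proof which needs neither auxiliary ideal, nor the isomorphism, nor primality. It rescales each label by the ratio of the subtree polynomials at the two ends of its edge. This rescaling is classical. It is a form of Doob's $h$-transform, and it is used to turn weighted grammars into probabilistic ones \citep{Chi,SJ}. The rescaled labels are also the conditional probabilities of \citet[Lemma~1]{DG} evaluated at the unnormalised monomials, and a telescoping product of conditional probabilities occurs in the proof of their Proposition~6. Our contribution is to observe that the rescaling, read as a ring map on the \emph{parameters}, proves the hard implication by itself. For the easy implication we repeat a two-line calculation of Duarte and G\"orgen.

In Section~\ref{sect:trees} we fix notation. Section~\ref{sect:toric} contains the theorem and its proof, followed by two other forms of the statement. In Section~\ref{sect:example} we give an example and then use a second rescaling to prove Conjecture~1 of \citet{GLM}; the main proof does not depend on that section. We end with a short discussion in Section~\ref{sect:discussion}.

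\section{Staged tree models}\label{sect:trees}

Let $\T=(V,E)$ be a finite tree with at least one edge, directed away from its root $v_0$, in which every inner vertex has at least two children. Each edge $(v,v')$ carries an indeterminate $\theta(v,v')$ as its label, and $\Theta$ is the set of all labels. We call $\T$ a \emph{staged tree} if the edges leaving any one vertex have distinct labels and the label sets at any two inner vertices are equal or disjoint. If they are equal at $v$ and $w$, these vertices are in the same \emph{stage}, written $v\sim w$. We then denote the common labels by $s_1,\ldots,s_k$ and number the children so that $\theta(v,v_i)=\theta(w,w_i)=s_i$. Leaves may have different depths, and a path may meet a stage more than once.

For $v\in V$, let $m(v)$ be the product of the labels on the path from $v_0$ to $v$. Let $t(v)$ be the sum, over all paths from $v$ down to a leaf, of the product of the labels on the path. This is a nonzero polynomial, and
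\begin{equation}\label{eq:rec}
t(l)=1\quad\text{for a leaf }l,\qquad t(v)=\sum_{i=1}^k s_i\,t(v_i)\quad\text{for an inner vertex }v.
\end{equation}
The \emph{staged tree model} consists of the vectors $(m(l))_{l\text{ leaf}}$ obtained by giving the labels positive values which add up to one in each stage.

Let $\R[p]$ be the polynomial ring with one variable $p_l$ for each leaf, and let $z$ be a further indeterminate. Write $\ideal{\theta-1}\subseteq\R[\Theta,z]$ for the ideal generated by the polynomials $s_1+\ldots+s_k-1$, one for each stage. The two maps to be compared are
\begin{align*}
\phitoric&:\R[p]\to\R[\Theta,z], & p_l&\mapsto z\,m(l),\\
\varphi&:\R[p]\to\R[\Theta,z]/\ideal{\theta-1}, & p_l&\mapsto z\,m(l)+\ideal{\theta-1}.
\end{align*}
The factor $z$, which we take from \citet{AD}, only records degrees. It makes precise the convention of \citet[Section~3.2]{DG} that $\ker\varphi$ is read as a homogeneous ideal, so that the trivial relation $\sum_l p_l-1$ is discarded. Corollary~\ref{cor:noz} shows that $z$ may be omitted from $\phitoric$.

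Finally, let $p_{[v]}$ be the sum of the $p_l$ over all leaves of the subtree rooted at $v$. Then
\begin{equation}\label{eq:pv}
\phitoric(p_{[v]})=z\,m(v)\,t(v)\qquad\text{and}\qquad t(v)\equiv1\mod\ideal{\theta-1}.
\end{equation}
The first formula holds by definition, and the second follows from \eqref{eq:rec} by induction from the leaves.

\section{Toric staged tree models}\label{sect:toric}

\subsection{Characterisation by rescaling}

A staged tree is \emph{balanced} if, for all vertices $v\sim w$, the identities
\begin{equation}\label{eq:star}
t(v_i)\,t(w_j)=t(w_i)\,t(v_j),\qquad i,j=1,\ldots,k,\tag{$\star$}
\end{equation}
hold in $\R[\Theta]$. We now prove the main theorem.

\begin{theorem}[Duarte and G\"orgen]\label{thm:main}
A staged tree satisfies $\ker\phitoric=\ker\varphi$ if and only if it is balanced.
\end{theorem}

\begin{proof}
Suppose that $\T$ is balanced. Multiplying \eqref{eq:star} by $s_j$ and summing over $j$ gives $t(v_i)t(w)=t(w_i)t(v)$. Hence the ratio $t(v')/t(v)$ depends only on the label of the edge $(v,v')$. We can therefore define an $\R$-algebra map $\rho$ from $\R[\Theta,z]$ to its field of fractions by
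\begin{equation}\label{eq:rho}
\rho\bigl(\theta(v,v')\bigr)=\theta(v,v')\,\frac{t(v')}{t(v)},\qquad \rho(z)=z\,t(v_0).
\end{equation}
By \eqref{eq:rec}, the images of the labels in each stage add up to one, so $\rho$ \emph{vanishes on} $\ideal{\theta-1}$. Along the path to a leaf $l$ the ratios telescope,
\begin{equation}\label{eq:tel}
\rho\bigl(z\,m(l)\bigr)=z\,t(v_0)\cdot m(l)\,\frac{t(l)}{t(v_0)}=z\,m(l),
\end{equation}
so $\rho$ \emph{fixes the image of} $\phitoric$ pointwise. If now $\varphi(f)=0$, then $\phitoric(f)\in\ideal{\theta-1}$ and thus $\phitoric(f)=\rho(\phitoric(f))=0$. The inclusion $\ker\phitoric\subseteq\ker\varphi$ holds by definition.

Conversely, suppose that the kernels agree. For $v\sim w$, put $q=p_{[v_i]}p_{[w_j]}-p_{[w_i]}p_{[v_j]}$. By \eqref{eq:pv},
\[
\phitoric(q)=z^2\,m(v)\,m(w)\,s_is_j\,\bigl(t(v_i)t(w_j)-t(w_i)t(v_j)\bigr),
\]
and the last factor lies in $\ideal{\theta-1}$. So $q\in\ker\varphi=\ker\phitoric$. The last factor is therefore zero, which is \eqref{eq:star}.
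\end{proof}

\subsection{Two other forms of the statement}\label{sub:forms}

\citet{DG} write the monomial map without the variable $z$. The theorem holds in that form as well.

\begin{corollary}\label{cor:noz}
Let $K$ be the kernel of the map $\R[p]\to\R[\Theta]$, $p_l\mapsto m(l)$. Then $K=\ker\varphi$ if and only if $\T$ is balanced.
\end{corollary}

\begin{proof}
If $K$ is homogeneous then $K=\ker\phitoric$ and Theorem~\ref{thm:main} applies. So it suffices to see that each of the two conditions makes $K$ homogeneous. This is clear if $K=\ker\varphi$. If $\T$ is balanced, give $\theta(v,v')$ the weight $\deg t(v)-\deg t(v')$, which depends only on the label because $t(v')/t(v)$ does. Every $m(l)$ then has weight $\deg t(v_0)>0$, so the images of forms of different degrees cannot cancel.
\end{proof}

The theorem is also quoted as a criterion for $\ker\varphi$ to be a toric ideal \citep[Theorem~2.4]{GMN}. To derive this form, substitute
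\begin{equation}\label{eq:elim}
s_k=1-s_1-\ldots-s_{k-1}
\end{equation}
in every stage. This identifies $\R[\Theta,z]/\ideal{\theta-1}$ with the polynomial ring in $z$ and the remaining labels.

\begin{corollary}
The ideal $\ker\varphi$ is generated by binomials if and only if $\T$ is balanced.
\end{corollary}

\begin{proof}
The kernel of a monomial map is spanned by differences of monomials with the same image, so one direction follows from Theorem~\ref{thm:main}. For the other, note that \eqref{eq:elim} turns $z$ and the labels into pairwise non-proportional polynomials of degree one. By unique factorisation, distinct monomials in $\R[\Theta,z]$ remain non-proportional. Hence every binomial in $\ker\varphi$ lies in $\ker\phitoric$. If binomials generate $\ker\varphi$, then the kernels agree and $\T$ is balanced.
\end{proof}

\section{An example and connections to exponential families}\label{sect:example}

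We first show the rescaling at work on two trees from \citet[Figure~2]{DG}.

\begin{example}
Consider a binary tree of depth three. The root has labels $a_1,a_2$ and both of its children have labels $b_1,b_2$. Each edge $b_1$ is followed by labels $c_1,c_2$, and each edge $b_2$ by labels $d_1,d_2$. This tree is balanced. With $A=a_1+a_2$, $C=c_1+c_2$, $D=d_1+d_2$ and $B=b_1C+b_2D$, the map \eqref{eq:rho} is
\[
z\mapsto zAB,\quad a_i\mapsto\frac{a_i}{A},\quad b_1\mapsto\frac{b_1C}{B},\quad b_2\mapsto\frac{b_2D}{B},\quad c_i\mapsto\frac{c_i}{C},\quad d_i\mapsto\frac{d_i}{D}.
\]
Each stage now sums to one, and the monomials $za_ib_1c_j$ and $za_ib_2d_j$ are unchanged.

In contrast, toss a coin with labels $s_1,s_2$ and toss it once more if $s_1$ occurs. The two inner vertices are in the same stage, but \eqref{eq:rho} asks for two different images of $s_2$, namely $s_2/(s_1^2+s_1s_2+s_2)$ and $s_2/(s_1+s_2)$. So this tree is not balanced.
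\end{example}

The calculation \eqref{eq:tel} uses only that $t$ is nonzero and equals one at the leaves, so other functions on the vertices can take its place. Following \citet{GLM}, call the last label $s_k$ of each stage \emph{downward}. Let $N(v)$ be the product of the labels on the path from $v$ to a leaf which uses only downward edges. The tree is \emph{regular} if, for all $v\sim w$, we have the equalities of monomials
\begin{equation}\label{eq:reg}
N(v_i)\,N(w_k)=N(w_i)\,N(v_k),\qquad i=1,\ldots,k.
\end{equation}
Those authors show that this condition holds exactly when the stage constraints are linear in their natural parameters. They prove that balanced trees are regular and conjecture the converse. We are not aware of an earlier proof of it. The telescoping identity for $N$ used below appears in their Proposition~1.

\begin{theorem}\label{thm:regular}
A staged tree is regular if and only if it is balanced.
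\end{theorem}

\begin{proof}
Setting all labels other than the downward ones to zero turns $t(v)$ into $N(v)$. Thus \eqref{eq:star} implies \eqref{eq:reg}, as in \citet[Proposition~3]{GLM}.

Now let $\T$ be regular. Since $N(v)=s_kN(v_k)$, equation \eqref{eq:reg} says that $N(v')/N(v)$ depends only on the label of $(v,v')$. Replacing $t$ by $N$ in \eqref{eq:rho} thus defines a ring map $\rho_N$. It sends every downward label to $1$, and it fixes the image of $\phitoric$ as in \eqref{eq:tel}. For a monomial $M$ which is a product of factors $z\,m(l)$, let $M'$ be the monomial obtained by deleting its downward labels. Then $M=\rho_N(M)=\rho_N(M')$, so $M'$ determines $M$.

Suppose that $\phitoric(f)\neq0$, and write it as $\sum c_MM$ with distinct such monomials $M$ and nonzero coefficients $c_M$. The substitution \eqref{eq:elim} turns each $M$ into $M'$ plus terms of higher degree. The $M'$ are distinct, so those of least degree do not cancel, and $\varphi(f)\neq0$. Hence $\ker\varphi=\ker\phitoric$, and $\T$ is balanced by Theorem~\ref{thm:main}.
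\end{proof}

\section{Discussion}\label{sect:discussion}

The proof of Theorem~\ref{thm:main} gives condition \eqref{eq:star} a direct meaning. On any tree, positive edge weights can be converted by \eqref{eq:rho} into transition probabilities without changing the relative weights of the root-to-leaf paths. Balance ensures that this conversion respects the stages. For a balanced tree we therefore obtain explicit model parameters for every normalised vector of path monomials with positive labels.

Theorem~\ref{thm:regular} shows that balance can be tested without expanding any of the polynomials $t(v)$. It is enough to count how often each stage occurs on the downward path from each vertex and to compare these counts as in \eqref{eq:reg}. The outcome does not depend on which label of each stage is declared downward.

\begin{thebibliography}{10}

\bibitem[Ananiadi and Duarte(2021)]{AD}
Ananiadi, L., Duarte, E., 2021. Gr\"obner bases for staged trees. Algebraic Statistics 12, 1--20.

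\bibitem[Chi(1999)]{Chi}
Chi, Z., 1999. Statistical properties of probabilistic context-free grammars. Computational Linguistics 25, 131--160.

\bibitem[Davies et~al.(2023)]{DDPS}
Davies, I., Duarte, E., Portakal, I., Sorea, M.-\c{S}., 2023. Families of polytopes with rational linear precision in higher dimensions. Foundations of Computational Mathematics 23, 2151--2202. arXiv:2109.08151.

\bibitem[Duarte and G\"orgen(2020)]{DG}
Duarte, E., G\"orgen, C., 2020. Equations defining probability tree models. Journal of Symbolic Computation 99, 127--146. arXiv:1802.04511.

\bibitem[Duarte and Solus(2020)]{DS}
Duarte, E., Solus, L., 2020. Algebraic geometry of discrete interventional models. arXiv:2012.03593.

\bibitem[Geiger et~al.(2006)]{GMS}
Geiger, D., Meek, C., Sturmfels, B., 2006. On the toric algebra of graphical models. Annals of Statistics 34, 1463--1492.

\bibitem[G\"orgen et~al.(2022a)]{GLM}
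G\"orgen, C., Leonelli, M., Marigliano, O., 2022a. The curved exponential family of a staged tree. Electronic Journal of Statistics 16, 2607--2620. arXiv:2010.15515.

\bibitem[G\"orgen et~al.(2022b)]{GMN}
G\"orgen, C., Maraj, A., Nicklasson, L., 2022b. Staged tree models with toric structure. Journal of Symbolic Computation 113, 242--268. arXiv:2107.04516.

\bibitem[Smith and Anderson(2008)]{SA}
Smith, J.Q., Anderson, P.E., 2008. Conditional independence and chain event graphs. Artificial Intelligence 172, 42--68.

\bibitem[Smith and Johnson(2007)]{SJ}
Smith, N.A., Johnson, M., 2007. Weighted and probabilistic context-free grammars are equally expressive. Computational Linguistics 33, 477--491.

\end{thebibliography}
\end{document}
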